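# A short proof that almost all Arnoux–Rauzy and Brun words are balanced

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix, Hejda and Steiner proved that almost all Arnoux–Rauzy words on $d$ letters and almost all Brun words on three letters are finitely balanced, and that bounded strong partial quotients give a uniform balance constant. We prove all these statements together by a sign argument and one integration. The proof uses no letter frequencies, contraction rates, Lyapunov exponents or ergodic theorem. As a supplement, we obtain the balance constant $4h\sqrt{d-1}$ for Arnoux–Rauzy words with strong partial quotients bounded by $h$.

## 1. Introduction

### The theorem

Let $A=\{1,\dots,d\}$ with $d\ge2$. The *balance* $B(\omega)$ of $\omega\in A^{\mathbb N}$ is the supremum of $|u|_a-|v|_a$ over all letters $a$ and all factors $u,v$ of $\omega$ of equal length. The word is *finitely balanced* if $B(\omega)<\infty$.

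The substitution $\alpha_i$ fixes $i$ and sends every other letter $a$ to $ia$. For $i\ne j$, the substitution $\beta_{ij}$ sends $j$ to $ij$ and fixes the other letters. Let $X$ be either of the following compact spaces of *directive sequences* $x=(\sigma_n)_{n\ge0}$, and let $T$ be the shift on $X$.

* **Arnoux–Rauzy.** Here $\sigma_n=\alpha_{i_n}$, with no restriction. We put $j_n=i_n$.
* **Brun.** Here $d=3$ and $\sigma_n=\beta_{i_nj_n}$, where for every $n$
$$\sigma_{n+1}=\sigma_n\quad\text{or}\quad i_{n+1}=j_n. \tag{1}$$

Let $P\subset X$ be the set of sequences in which every letter occurs infinitely often as $i_n$. It is equivalent to ask this of $j_n$: in the Brun case, either condition splits $x$ into finite runs of equal substitutions, and the second index of each run is the first index of the next. The set $P$ is Borel, and $T^{-1}P=P$. The sequences with *strong partial quotients bounded by $h$* form the compact set
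$$X_h=\{x\in X:\ \{i_n,\dots,i_{n+h-1}\}=A\text{ for all }n\}\subset P .$$

A *limit word* of $x$ is a word $\omega=\omega^{(0)}$ for which there are infinite words $\omega^{(n)}$ with $\omega^{(n)}=\sigma_n(\omega^{(n+1)})$ for all $n$. The limit words of sequences in $P$ are the standard Arnoux–Rauzy words and the Brun words. Every Arnoux–Rauzy word has the same factors, and hence the same balance, as a standard one.

**Theorem.** *In both cases the following hold.*

**(a)** *Let $\nu$ be a $T$-invariant Borel probability measure on $X$. For $\nu$-almost every $x\in P$, every limit word of $x$ is finitely balanced.*

**(b)** *For every $h$ there is a constant $C$ such that $B(\omega)\le C$ for every limit word $\omega$ of every $x\in X_h$.*

Part (b) is Theorems 1 and 2 of Delecroix, Hejda and Steiner [DHS]. Part (a) contains their Theorem 3, whose original formulation we recover in Section 3. Unbalanced words exist in both families [CFZ, DHS]; those examples are a separate result and are not treated here.

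### Previous work

The proof in [DHS] first establishes that letter frequencies exist. It then modifies the incidence matrices without changing their action on certain hyperplanes, and bounds the balance by a series of norms of their products. For (b), it estimates these norms by locating vectors in explicit simplices and quadrangles, with a case study for Brun. For (a), it imports the theorem of Avila and Delecroix [AD] that the second Lyapunov exponent is negative. That theorem rests on non-expansion of a maximum norm, a contracting cylinder and Birkhoff's theorem.

This is the simplest earlier proof of the full result that I know. Later work on other algorithms also uses contracting cylinders and the ergodic theorem [CLL, ILT].

For Arnoux–Rauzy words, the conclusion of (b) is also known under the weaker assumption that runs of equal substitutions have length at most $h$. Berthé, Cassaigne and Steiner [BCS] obtain $C=2h+1$ for $d=3$. Bowley [Bo] obtains $C=O((h+3)^{d-2}/d)$ for all $d\ge3$, by a longer combinatorial argument. These results cover neither (a) nor Brun words.

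### What is new

The contribution is the proof, which makes two simplifications.

1. **Signs replace the matrix estimates.** Each substitution rewrites one coordinate of a vector. If the new entry were as large as the previous maximum, a certain weight on the letters would eventually have constant sign. This gives non-expansion and strict decrease at once.
2. **One integration replaces the ergodic theory.** We never estimate a rate of decay. We write a single recursive inequality for a bound on the balance. Integrating it proves (a), and taking its supremum proves (b).

Several ingredients have precedents. The use of the maximum norm comes from [AD, DHS], and our change of coordinates is the similarity between Arnoux–Rauzy and fully subtractive matrices mentioned in [DHS]. The prefix decomposition is that of Dumont and Thomas [DT]. Andrieu [An] used a related sign observation to prove rational independence of Arnoux–Rauzy frequencies. Integrating a truncated recursion is a standard device in the stability theory of queues that goes back to Loynes [Lo]. No result from these papers is assumed: Section 2 is the entire proof of the Theorem.

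## 2. Proof of the Theorem

### Weights

A *weight* is a function $z:A\to\mathbb R$, extended additively to finite words. Inequalities such as $z>0$ are meant for every letter. Given $x\in X$, put
$$z_n(a)=z(\sigma_0\cdots\sigma_{n-1}(a)),\qquad \delta_n=z_n(i_n).$$
Thus $z_0=z$. Step $n$, from $z_n$ to $z_{n+1}$, adds $\delta_n$ to the value at every $a\neq i_n$ (Arnoux–Rauzy), or to the value at $j_n$ only (Brun).

Call $z$ *neutral for $x$* if there is no $n$ with $z_n>0$ or $z_n<0$. This is a closed condition on the pair $(x,z)$. If $z$ is neutral for $x$, then so are its real multiples, and $z_n$ is neutral for $T^nx$.

Define the *coordinates* $y$ of a weight $z$ by $y=z$ in the Brun case, and by
$$y(a)=s-z(a),\qquad s=\frac1{d-1}\sum_{b}z(b),$$
in the Arnoux–Rauzy case. In the latter case $\sum_a y(a)=s$, so $y$ determines $z$. Hence in both cases
$$\|z\|=\max_a|y(a)|$$
is a norm.

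Write $y_n$ for the coordinates of $z_n$. An Arnoux–Rauzy step adds $\delta_n$ to $s$. So in both cases step $n$ rewrites only one coordinate:
$$y_{n+1}(j_n)=y_n(j_n)+\delta_n,\qquad y_{n+1}(a)=y_n(a)\quad(a\ne j_n). \tag{2}$$

### The sign argument

**Lemma 1.** *If $x\in P$ and $z\neq0$ is neutral for $x$, then $|y_1(j_0)|<\|z\|$.*

*Proof.* First observe that no $z_n$ can be both nonnegative and nonzero. Otherwise all values are nondecreasing from time $n$ on, and $\delta_m>0$ for some $m\ge n$, since every letter recurs as $i_m$. In the Arnoux–Rauzy case this gives $z_{m+1}>0$. In the Brun case, $z_{m+1}$ is positive at $i_m$ and $j_m$, so $\delta_{m+1}>0$ by (1). By induction $z_l(i_l)>0$ for all $l\ge m$, so $z_l>0$ for large $l$. Both conclusions contradict neutrality.

Now suppose that the lemma fails. Replacing $z$ by $-z$ if necessary, we have $y_1(j_0)\ge\|z\|$.

*Arnoux–Rauzy.* By (2), $y_1(j_0)=s$. Hence $z=s-y\ge0$, contradicting the observation.

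*Brun.* Let $\sigma_0=\beta_{ij}$, and let $k$ be the third letter. We have $z_1(j)=z(i)+z(j)\ge\|z\|$, and therefore $z_1(i)=z(i)\ge0$. Let $n\ge1$ be the first index with $k\in\{i_n,j_n\}$. By (1), $(i_n,j_n)=(j_{n-1},k)$.

Each of the steps $1,\dots,n-1$ replaces one of the values at $i,j$ by their sum. So these two values stay nonnegative, and the one written last is at least $\|z\|$. Thus $\delta_n=z_n(j_{n-1})\ge\|z\|$, and $z_{n+1}(k)=z(k)+\delta_n\ge0$. Then $z_{n+1}$ is nonnegative and nonzero, again contradicting the observation. ∎

Define
$$r_n(x)=\max\{\|z_n\|:\ z\text{ neutral for }x,\ \|z\|\le1\},\qquad R(x)=\sum_{n\ge0}r_n(x).$$
The maximum is over a compact set containing $0$. Each set $\{r_n\ge c\}$ is the projection of a compact set of pairs $(x,z)$, so it is closed. In particular, $r_n$ is Borel.

Let $x\in P$, and let $z\ne0$ be neutral for $x$. Each step is an invertible linear map, so $z_n\neq0$. Lemma 1, applied to $T^nx$ and $z_n$, says that the coordinate written at step $n$ has modulus less than $\|z_n\|$. By (2), the norms $\|z_n\|$ are therefore nonincreasing, and $\|z_m\|<\|z\|$ once every coordinate has been rewritten. Hence, on $P$,
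$$1\ge r_0\ge r_1\ge\cdots,\qquad r_m(x)<1\ \text{ if }\{j_0,\dots,j_{m-1}\}=A. \tag{3}$$
Since $z_m$ is neutral for $T^mx$, we also have
$$r_{m+n}(x)\le r_m(x)\,r_n(T^mx). \tag{4}$$

### From weights to balance

**Lemma 2.** *If $\omega$ is a limit word of $x\in P$, then $B(\omega)\le8R(x)$.*

*Proof.* Fix a letter $a$, let $\chi_a$ be its indicator function on $A$, and consider the weights $z=\chi_a-t$ for $t\in\mathbb R$. The set of $t$ for which some $z_n>0$ is open and contains $(-\infty,0)$. The set for which some $z_n<0$ is open and contains $(1,\infty)$. These sets are disjoint, because a constant sign persists at all later steps. As $\mathbb R$ is connected, some $t\in[0,1]$ makes $z$ neutral. Fix such a $t$.

The coordinates of $z$ are $\chi_a-t$ (Brun) or $\frac{1-t}{d-1}-\chi_a$ (Arnoux–Rauzy). In both cases $\|z\|\le1$.

Every prefix $p$ of $\omega^{(n)}$ equals $\sigma_n(p')$ or $\sigma_n(p')\,i_n$ for some prefix $p'$ of $\omega^{(n+1)}$. Hence
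$$|z_n(p)|\le|\delta_n|+|z_{n+1}(p')|.$$
Start from a prefix $p$ of $\omega$ and iterate. We eventually reach the empty prefix, because $x\in P$ makes every length $|\sigma_0\cdots\sigma_{n-1}(b)|$ tend to infinity. Therefore $|z(p)|\le\sum_n|\delta_n|$.

The weight of a factor is the difference of the weights of two prefixes. So, for factors $u,v$ of equal length,
$$|u|_a-|v|_a=z(u)-z(v)\le4\sum_n|\delta_n|. \tag{5}$$
Finally, (2) gives $|\delta_n|\le\|z_n\|+\|z_{n+1}\|\le2r_n(x)$. ∎

### One inequality gives both parts

Put $R_N=\sum_{n<N}r_n$. By (3) and (4), on $P$ we have $0\le R_N\le N$ and
$$R_N\ \le\ R_{m+N}\ \le\ m+r_m\cdot(R_N\circ T^m)\qquad(m,N\ge1). \tag{6}$$

**Proof of (a).** Since $\nu$ and $P$ are invariant, $R_N$ and $R_N\circ T^m$ have the same finite integral over $P$. Integrating (6) therefore gives
$$\int_P(1-r_m)\,(R_N\circ T^m)\,d\nu\le m .$$
Let $N\to\infty$. By monotone convergence, $R\circ T^m$ is finite almost everywhere on $P\cap\{r_m<1\}$. The same is then true of $R$, because $R\le m+R\circ T^m$ by (6). By (3), these countably many sets cover $P$. Now apply Lemma 2. ∎

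**Proof of (b).** The sets $X_h\cap\{r_m<1-1/m\}$ are open in $X_h$. By (3), they increase with $m$ and cover $X_h$. By compactness, one of them equals $X_h$. For this $m$, inequality (6) and $TX_h\subset X_h$ give
$$\sup_{X_h}R_N\le m+\Big(1-\frac1m\Big)\sup_{X_h}R_N .$$
Thus $R_N\le m^2$ on $X_h$ for every $N$. By Lemma 2, we may take $C=8m^2$. ∎

## 3. The formulation for continued fraction algorithms

Both algorithms act on nonnegative vectors $f$ with sum $1$, renormalizing after each step.

* The Arnoux–Rauzy algorithm subtracts from the largest coordinate $f_i$ the sum of the others, and records $\alpha_i$. Its domain is the Rauzy gasket, where this can be repeated forever without producing a negative coordinate.
* The Brun algorithm subtracts the second largest coordinate $f_j$ from the largest coordinate $f_i$, and records $\beta_{ij}$.

Ties may be broken by any measurable rule. Let $x(f)$ be the recorded sequence, and let $\omega(f)$ be a limit word of it. For a finite block $w$, let $[w]$ be the set of $f$ such that $x(f)$ begins with $w$.

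**Corollary** ([DHS, Theorem 3]). *Let $\mu$ be an ergodic invariant probability measure for the Arnoux–Rauzy algorithm on $d$ letters or the Brun algorithm on three letters. Suppose that $\mu([w])>0$ for a block $w$ in which every letter occurs as some $j_n$. Then $\omega(f)$ is finitely balanced for $\mu$-almost every $f$.*

*Proof.* The set of $f$ whose orbit visits $[w]$ infinitely often is invariant. It is the limit superior of sets of measure $\mu([w])$, so it has positive measure, and hence full measure. For such $f$, every letter occurs infinitely often as $j_n$.

In the Brun case we must also check (1), for which we exclude ties along such an orbit. No coordinate ever vanishes. Indeed, it would stay zero, and once it became second largest the vector would be a fixed unit vector, whose nonzero coordinate is never second largest. So the two largest coordinates never tie. Neither do the two smallest, since after finitely many steps they would be the two largest. Finally, if $f_i>f_j>f_k$, the next decreasing order is $ijk$, $jik$ or $jki$. This is (1).

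The image of $\mu$ under $f\mapsto x(f)$ is thus a $T$-invariant probability measure carried by $P$, and part (a) applies. ∎

For the sequence $x(f)$, one can take $t=f_a$ in Lemma 2. Indeed, $z_n$ is then orthogonal to the $n$-th iterate of $f$, so $z$ is neutral. Consequently $f$ is the letter frequency vector of $\omega(f)$ whenever $x(f)\in P$ and $R(x(f))<\infty$.

The statement for Lebesgue measure follows exactly as in [DHS]. The three-letter Brun algorithm has an ergodic invariant probability measure equivalent to Lebesgue measure [AN, Sc]. The cylinder $[\beta_{12}\beta_{23}\beta_{31}]$ contains a neighbourhood of $(7,5,4)/16$. Hence the Brun word $\omega(f)$ is finitely balanced for Lebesgue-almost every $f$.

## 4. Supplement: a linear constant for Arnoux–Rauzy words

Like the statements in [DHS], part (b) does not specify $C$. The estimates in [DHS] lead to constants exponential in $h$. For Arnoux–Rauzy words, neutral weights give a linear one. To my knowledge, this bound is new for $d\ge4$.

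The proof uses a quadratic form. Quadratic forms were applied to this algorithm by Dynnikov, Hubert and Skripchenko [DyHS] to prove rational independence of frequencies, and I claim no novelty for the form itself.

**Proposition.** *An Arnoux–Rauzy word $\omega$ with strong partial quotients bounded by $h$ satisfies $B(\omega)\le4h\sqrt{d-1}$.*

*Proof.* Take the neutral weight $z=\chi_a-t$ from Lemma 2. For any weight $g$, put
$$Q(g)=\sum_b g(b)^2-\frac1{d-1}\Big(\sum_b g(b)\Big)^2 .$$
Expanding the squares gives
$$Q(z_{n+1})=Q(z_n)-2\delta_n^2,\qquad Q(z_0)=\frac{d-1}{d}-\frac d{d-1}\Big(t-\frac1d\Big)^2 .$$
By neutrality, $z_n$ has at most $d-1$ positive values and at most $d-1$ negative values. So $|\sum_b z_n(b)|$ is bounded by a sum of at most $d-1$ of the numbers $|z_n(b)|$, and Cauchy–Schwarz gives $Q(z_n)\ge0$. Thus $q_n=\sqrt{Q(z_n)}$ is well defined and nonincreasing.

Fix $n$ and put $V=|\delta_n|+\dots+|\delta_{n+h-1}|$. For a letter $b$, let $l\in[n,n+h)$ be the first index with $i_l=b$. Then $\delta_l=z_n(b)+\delta_n+\dots+\delta_{l-1}$, so $|z_n(b)|\le V$. Hence $q_n\le\sqrt d\,V$, and
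$$V^2\le h\sum_{l=n}^{n+h-1}\delta_l^2=\frac h2\,(q_n^2-q_{n+h}^2)\le h\sqrt d\;V\,(q_n-q_{n+h}).$$
Therefore $V\le h\sqrt d\,(q_n-q_{n+h})$. Summing over $n=0,h,2h,\dots$ gives
$$\sum_l|\delta_l|\le h\sqrt d\,q_0\le h\sqrt{d-1}.$$
The result follows from (5). ∎

## References

[An] M. Andrieu, *A Rauzy fractal unbounded in all directions of the plane*, C. R. Math. 359 (2021), 399–407. arXiv:2102.02497.

[AN] P. Arnoux and A. Nogueira, *Mesures de Gauss pour des algorithmes de fractions continues multidimensionnelles*, Ann. Sci. École Norm. Sup. 26 (1993).

[AD] A. Avila and V. Delecroix, *Some monoids of Pisot matrices*, in New Trends in One-Dimensional Dynamics, Springer, 2019. arXiv:1506.03692.

[BCS] V. Berthé, J. Cassaigne and W. Steiner, *Balance properties of Arnoux–Rauzy words*, Internat. J. Algebra Comput. 23 (2013). arXiv:1212.5106.

[Bo] H. Bowley, *Uniform factor-balancedness in Arnoux–Rauzy words*, arXiv:2609.33919 (2026).

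[CFZ] J. Cassaigne, S. Ferenczi and L. Q. Zamboni, *Imbalances in Arnoux–Rauzy sequences*, Ann. Inst. Fourier 50 (2000).

[CLL] J. Cassaigne, S. Labbé and J. Leroy, *Almost everywhere balanced sequences of complexity $2n+1$*, arXiv:2102.10093.

[DHS] V. Delecroix, T. Hejda and W. Steiner, *Balancedness of Arnoux–Rauzy and Brun words*, WORDS 2013, Lecture Notes in Comput. Sci. 8079. arXiv:1308.6694.

[DT] J.-M. Dumont and A. Thomas, *Systèmes de numération et fonctions fractales relatifs aux substitutions*, Theoret. Comput. Sci. 65 (1989).

[DyHS] I. Dynnikov, P. Hubert and A. Skripchenko, *Dynamical systems around the Rauzy gasket and their ergodic properties*, arXiv:2011.15043.

[ILT] H. Ito, N. Langeveld and J. Thuswaldner, *Convergence and combinatorics of the Reverse algorithm*, arXiv:2602.14142 (2026).

[Lo] R. M. Loynes, *The stability of a queue with non-independent inter-arrival and service times*, Proc. Cambridge Philos. Soc. 58 (1962).

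[Sc] F. Schweiger, *Multidimensional Continued Fractions*, Oxford University Press, 2000.
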